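# Learning deterministic ω-automata with Sprout: a short proof of completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** The algorithm Sprout (Bohn, Löding 2021) builds a deterministic ω-automaton from ultimately periodic examples. The main theorem about it states that it learns every language with an informative right congruence in the limit with polynomial time and data, for Büchi, generalized Büchi, parity and Rabin acceptance. We give a short, self-contained proof in which one argument serves all four types: compute an acceptance condition from all loops of the target, and keep witnesses for the steps of this computation. For the first three types the proof applies to the original algorithm. For Rabin acceptance, the final step has to omit redundant pairs. We show that a correction is necessary, since the Rabin procedure as published can require exponentially many examples.

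**Keywords:** deterministic ω-automata, passive learning, characteristic samples, informative right congruence

## 1 Introduction

In this paper we study the construction of deterministic ω-automata from positive and negative examples. A learner for this task should run in polynomial time, and each target language should have a small characteristic sample, whose presence among the examples guarantees a correct result [9]. For finite words, the RPNI algorithm of Oncina and García [10] meets both requirements. It relies on the fact that the minimal DFA has one state per residual language. An ω-automaton with this property is said to have an informative right congruence (IRC) [1].

Angluin, Fisman and Shoval [3] gave a learner designed for IRC languages, which Angluin and Fisman [2] extended to further acceptance types. Bohn and Löding [4] adapted RPNI itself. Their algorithm Sprout grows a transition system one transition at a time, and then computes an acceptance condition for it. Their main theorem [4, Theorem 9] states that Sprout learns all IRC languages of type Büchi, generalized Büchi, parity or Rabin with polynomial time and data.

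The proof in [4] uses minimal representatives, an embedding lemma, two lemmas on the termination threshold, and a bound imported from [3]. It then builds four different samples from decompositions into strongly connected components, each with its own proof of language equality. The analysis in [2] also proceeds by separate constructions for the acceptance types. The later algorithm GLeRC [5] gives a uniform treatment of transition systems, but not of acceptance conditions.

We replace the four constructions by one observation. Given *all* loops of the target, a correct consistency algorithm returns a correct acceptance condition. There may be exponentially many loops, but the algorithm only forms a few unions and selects a few sets. Keeping witnesses for these steps fixes its entire computation, so we never need to know what the resulting condition looks like. The threshold is handled by a single long example.

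The statement needs one correction. The Rabin procedure of [4] creates a pair for every positive infinity set, and we show that the theorem is false for this version (Proposition 8). It suffices to process large sets first and to skip those that are already accepted. This changes neither the main loop of Sprout nor the transition system it builds. We are not aware of an earlier report of this problem.

Several ingredients have precedents. The consistency algorithms are those of [4], up to the correction, and our induction for the transition system is a form of the usual RPNI argument [10, 4, 5]. Collecting the examples used in one run of a learner goes back to Goldman and Mathias [7] and also appears in [4, Proposition 13]. Angluin and Fisman [2] use a similar greedy choice of Rabin pairs, with a sample tailored to it. Casares and Mascle [6] use such a choice to minimize the number of pairs, and it is related to the Guigues–Duquenne basis of implications [8]. Our contribution is the uniform argument, together with the counterexample. No result of these papers is assumed.

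Section 2 fixes notation, Section 3 treats the consistency algorithms, and Section 4 proves the theorem and the need for the correction. We conclude in Section 5.

## 2 Preliminaries

A *transition system* (TS) $\mathcal T=(Q,\Sigma,q_0,\delta)$ has a finite state set $Q$, a finite ordered alphabet $\Sigma$, and a partial function $\delta\colon\Delta\to Q$, where $\Delta=Q\times\Sigma$. A finite word is *readable* if it has a run from $q_0$.

An ω-word $w$ *escapes* if it has an unreadable prefix. The shortest one, $ua$, is its *escape-prefix*. We then say that $w$ escapes from the state reached by $u$, and the suffix following $u$ is its *exit string*. Two words are *indistinguishable* if they escape from the same state with the same exit string.

If $w$ does not escape, its *infinity set* $\mathsf{inf}(w)\subseteq\Delta$ consists of the transitions that its run takes infinitely often. Sets of this form are called *loops*. The union of two loops with a common state is a loop.

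We consider four types $\Omega$ of acceptance conditions. A non-empty set $X\subseteq\Delta$ is accepted by

- a *Büchi* condition $F\subseteq\Delta$ if $X$ meets $F$;
- a *generalized Büchi* condition $\{F_1,\dots,F_k\}$ if $X$ meets every $F_i$;
- a *parity* condition $\kappa\colon\Delta\to\mathbb N$ if $\min\kappa(X)$ is even;
- a *Rabin* condition $\{(E_1,F_1),\dots,(E_k,F_k)\}$ if, for some $i$, the set $X$ avoids $E_i$ and meets $F_i$.

The $k$ sets or pairs are the *components* of the condition. For Büchi and parity conditions we put $k=1$. An *$\Omega$-automaton* $\langle\mathcal T,\mathcal C\rangle$ accepts $w$ if $w$ does not escape and $\mathcal C$ accepts $\mathsf{inf}(w)$. Its size is $|\Delta|+k$. It has an *IRC* if distinct reachable states accept different languages. Languages of such automata are *$\Omega$-IRC languages*.

A *sample* $S=(S_+,S_-)$ consists of two disjoint finite sets of words $uv^\omega$, the positive and negative *examples*. The size of an example is $|uv|$, and the size of $S$ is the sum of these sizes. We call $S$ an *$L$-sample* if $S_+\subseteq L$ and $S_-\cap L=\emptyset$.

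An $L$-sample $W$ *forces* a statement if the statement holds for every $L$-sample $S\supseteq W$. It is *characteristic* if it forces the learner to return an automaton for $L$. A class of automata is learned *in the limit with polynomial time and data* if the learner runs in polynomial time on all samples, and each language of the class has a characteristic sample of size polynomial in its smallest automaton in the class.

A *partial condition* $\mathcal H=(\mathcal H_0,\mathcal H_1)$ consists of two families of non-empty subsets of $\Delta$, called positive and negative. Inclusion of partial conditions is componentwise. An acceptance condition is *consistent* with $\mathcal H$ if it accepts all positive sets and no negative set.

The infinity sets of the non-escaping positive and negative examples of $S$ form a partial condition $\mathcal H(\mathcal T,S)$. The TS $\mathcal T$ is *$\Omega$-consistent* with $S$ if some condition of type $\Omega$ is consistent with $\mathcal H(\mathcal T,S)$ and no positive example is indistinguishable from a negative one.

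## 3 Consistency Algorithms

We describe, for each type $\Omega$, a polynomial time algorithm $\mathsf{Cons}_\Omega$ that maps a partial condition $\mathcal H$ to a condition of type $\Omega$. For $Z\subseteq\Delta$ and $\sigma\in\{0,1\}$ let

$$U_\sigma(Z)=\bigcup\{X\in\mathcal H_\sigma : X\subseteq Z\}.$$

**Büchi conditions.** Return $\Delta\setminus U_1(\Delta)$.

**Parity conditions.** For both $s=0$ and $s=1$, compute the decreasing chain

$$Z_s=\Delta,\qquad Z_{i+1}=U_{(i+1)\bmod 2}(Z_i)$$

until $Z_{i+1}=\emptyset$ (success) or $Z_{i+1}=Z_i$ (failure). Take the shorter successful chain, breaking ties by a fixed rule, and return $\kappa(t)=\max\{i:t\in Z_i\}$. If both chains fail, return a constant mapping.

**Generalized Büchi and Rabin conditions.** Say that a set $F$ *covers* $Y$ if $Y$ avoids $F$, and that a pair $(E,F)$ *covers* $Y$ if $Y$ avoids $E$ and meets $F$. Thus a generalized Büchi condition rejects exactly the sets covered by one of its components, and a Rabin condition accepts exactly those sets.

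Fix a linear order on the subsets of $\Delta$ in which sets of larger cardinality come first, with ties broken lexicographically. Start with no components, and scan $\mathcal H_1$ (generalized Büchi) or $\mathcal H_0$ (Rabin) in this order. Whenever the current set $X$ is not yet covered, *select* it and add the component

$$\Delta\setminus X\quad\text{(generalized Büchi)},\qquad \bigl(\Delta\setminus X,\ X\setminus U_1(X)\bigr)\quad\text{(Rabin)}.$$

This component covers only subsets of $X$.

Whenever a consistent condition exists, the Büchi, parity and generalized Büchi algorithms return the same conditions as those of [4]. In particular, the generalized Büchi scan selects exactly the maximal negative sets. The Rabin algorithm of [4] differs only in that it selects every positive set.

**Lemma 1.** *If some condition $\mathcal C$ of type $\Omega$ is consistent with $\mathcal H$, then so is $\mathsf{Cons}_\Omega(\mathcal H)$. Hence the existence of such a condition can be decided in polynomial time, by testing the output.*

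*Proof.* *Büchi.* The output avoids all negative sets and contains $\mathcal C$.

*Parity.* Take $s=\min\mathcal C(\Delta)\bmod 2$. Every non-empty $Z_i$ satisfies $\min\mathcal C(Z_i)\equiv i\pmod 2$, because for $i>s$ it is a union of sets with this property. So consecutive sets differ, and this chain succeeds. Now consider any successful chain and any $X\in\mathcal H_\sigma$. The number $i=\min\kappa(X)$ is the last index with $X\subseteq Z_i$. Since $X\not\subseteq Z_{i+1}$, we have $\sigma\equiv i\pmod 2$.

*Generalized Büchi.* A negative set is either already covered when it is scanned, or is covered by its own component. A positive set is not covered: $\mathcal C$ accepts all its supersets, so it lies in no negative set.

*Rabin.* A negative set is not covered, since if it lies in $X$, then it lies in $U_1(X)$. A positive set $X$ is covered by some pair $(E,F)$ of $\mathcal C$. The negative subsets of $X$ avoid $E$, so they must avoid $F$. Hence $X\setminus U_1(X)\supseteq X\cap F\ne\emptyset$. So $X$ is either already covered when it is scanned, or is covered by its own component. ∎

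## 4 Passive learning

Let $l_b$ and $l_e$ be the maximal lengths of $u$ and $v$ among the examples $uv^\omega$ of $S$, and let $\mathsf{Thres}(S)=l_b+l_e^2+1$. We write $\mathsf{Aut}(\mathcal T,S)$ for $\mathcal T$ equipped with the condition $\mathsf{Cons}_\Omega(\mathcal H(\mathcal T,S))$. States are named by finite words, and words are ordered length-lexicographically.

> **Algorithm Sprout** [4]. Input: a sample $S$ over $\Sigma$ and a type $\Omega$.
>
> 1. Let $\mathcal T$ have the single state $\varepsilon$ and no transitions.
> 2. While some positive example escapes $\mathcal T$:
>    - Let $ua$ be the least escape-prefix of a positive example, and let $p$ be the state reached by $u$.
>    - If $|u|>\mathsf{Thres}(S)$, return $\mathsf{Aut}(\mathsf{Extend}(\mathcal T,S),S)$.
>    - Insert $p\xrightarrow{a}q$ for the least state $q$ for which the result is $\Omega$-consistent with $S$. If there is none, add a new state $pa$ and insert $p\xrightarrow{a}pa$.
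> 3. Return $\mathsf{Aut}(\mathcal T,S)$.

The fallback $\mathsf{Extend}$ attaches loops for the positive examples that still escape. In this section we only use that it takes polynomial time, so the results hold for the version in [4]. Appendix A spells out a version and shows that the output then agrees with every input sample.

**Proposition 2.** *Sprout runs in polynomial time.*

*Proof.* Each completed round makes a new prefix of a positive example readable, and this prefix has length at most $\mathsf{Thres}(S)+1$. So there are at most $|S_+|(\mathsf{Thres}(S)+1)$ such rounds, each adding at most one state.

The infinity set or escape-prefix of $uv^\omega$ can be read off the run on $uv^{|Q|}$. Two exit strings are equal if they agree on their first $l_b+l_e^2$ letters, because after $l_b$ letters they have a common period of length at most $l_e^2$. By Lemma 1, each consistency test and the final call therefore take polynomial time. ∎

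**Theorem 3.** *For each of the four types $\Omega$, Sprout learns every $\Omega$-IRC language in the limit with polynomial time and data. More precisely, let $L$ have an $\Omega$-automaton with an IRC, $n$ states and at most $k\ge1$ components, and let $m=n|\Sigma|$. Then $L$ has a characteristic sample with $O(knm^2)$ examples, each of size $O(n^4|\Sigma|)$.*

If $L=\emptyset$, no transition is ever inserted, and the empty sample is characteristic. Otherwise let $\langle\mathcal T_L,\mathcal C\rangle$ be the given automaton. We *trim* it by deleting all states that are unreachable or accept no word, and let $n$ count the remaining states. All examples below are labeled according to $L$.

Call an ultimately periodic word *short* if its size is at most $2(n+1)^4|\Sigma|$. The first lemma is the standard product argument (compare [3]).

**Lemma 4.** *In $\langle\mathcal T_L,\mathcal C\rangle$, every state accepts a short word, every loop is the infinity set of a short word, and for any two distinct states some short word is accepted from exactly one of them.*

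*Proof.* Words with these properties exist if we do not require them to be short. So it suffices, given states $p,q$ and an ω-word $w$, to find a short word that behaves like $w$ from both $p$ and $q$.

Complete $\mathcal T_L$ by a sink and form its product with itself, starting in $(p,q)$. The product has $N=(n+1)^2$ states. The infinity set $Y$ of $w$ in the product is strongly connected and has at most $N|\Sigma|$ transitions. Let $u$ lead to $Y$ with $|u|<N$. From there, let $v$ label a closed walk of length at most $N|Y|$ that uses exactly the transitions of $Y$. Then $uv^\omega$ is short and has infinity set $Y$. Projecting to the two coordinates gives the claim. ∎

**Lemma 5.** *There is an $L$-sample with $O(nm)$ examples of size $O(n^4|\Sigma|)$ that forces Sprout to reach step 3 with a fixed copy of $\mathcal T_L$.*

*Proof.* If $\Sigma$ has distinct letters $b,c$, start with the example $b^nc^\omega$. It forces $\mathsf{Thres}(S)\ge n$. If $|\Sigma|=1$, then $n=1$ and this bound holds anyway.

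A *subsystem* results from $\mathcal T_L$ by deleting transitions and non-initial states. Every subsystem is $\Omega$-consistent with every $L$-sample. Indeed, $\mathcal C$ classifies the non-escaping examples correctly, and indistinguishable words are both in $L$ or both outside $L$.

Suppose that the examples chosen so far force Sprout to hold a fixed TS $\mathcal T$ after $i$ rounds, and that $\mathcal T$ is a subsystem up to renaming. This is true for $i=0$. If $\mathcal T\neq\mathcal T_L$, let $ua$ be the least word readable in $\mathcal T_L$ but not in $\mathcal T$. Then $u$ is a shortest word leading to some state $p$ in $\mathcal T$, so $|u|<n$. Let $r$ be the $a$-successor of $p$ in $\mathcal T_L$. We add the following examples.

- Add $uaw$ for a short word $w$ accepted from $r$. All prefixes of positive examples are readable in $\mathcal T_L$, so this forces the next round to process $ua$.
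- For each state $q\ne r$ of $\mathcal T$, take a word $x$ with $|x|<n$ leading to $q$ in $\mathcal T$, and a short word $z$ accepted from exactly one of $q$ and $r$. Add $uaz$ and $xz$, which have opposite labels. After inserting $p\xrightarrow{a}q$, these two examples would be indistinguishable or have the same infinity set. So the target $q$ is refused.

If $r$ is a state of $\mathcal T$, inserting $p\xrightarrow{a}r$ yields a subsystem, so this target is taken. Otherwise Sprout creates a new state, which we identify with $r$. In both cases the claim holds for $i+1$.

After at most $m$ rounds, each costing at most $2n+1$ examples, we have $\mathcal T=\mathcal T_L$. Then no positive example escapes. ∎

We identify $\mathcal T_L$ with this copy. Let $\mathcal H^*$ be the partial condition that consists of all loops of $\mathcal T_L$, classified by $\mathcal C$. The next lemma is the core of the proof.

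**Lemma 6.** *There is a partial condition $\mathcal G\subseteq\mathcal H^*$ with at most $2knm^2$ sets such that $\mathsf{Cons}_\Omega(\mathcal H)=\mathsf{Cons}_\Omega(\mathcal H^*)$ whenever $\mathcal G\subseteq\mathcal H\subseteq\mathcal H^*$.*

*Proof.* Run $\mathsf{Cons}_\Omega$ on $\mathcal H^*$. It consults its input only to form a union $U_\sigma(Z)$ or to find the next set to select. Put into $\mathcal G$

- for each union $U_\sigma(Z)$ formed and each $t\in U_\sigma(Z)$, one set $X\in\mathcal H^*_\sigma$ with $t\in X\subseteq Z$;
- each selected set.

By induction on the steps, the run on $\mathcal H$ is the same. A union cannot grow because $\mathcal H\subseteq\mathcal H^*$, and it cannot shrink because $\mathcal G\subseteq\mathcal H$. The next uncovered set of $\mathcal H^*$ belongs to $\mathcal H$, so it is also the next one there. If $\mathcal H^*$ has no further uncovered set, neither has $\mathcal H$.

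It remains to count. Each union contributes at most $m$ sets. The Büchi and parity algorithms form at most $2m$ unions. The other two form at most one union per selected set, so it suffices to show that they select at most $knm$ sets.

Label each selected loop by one of its states and by a component of $\mathcal C$ that covers it. There are at most $kn$ labels. Suppose that $X$ and $X'$ have the same label. Then $X\cup X'$ is a loop covered by the same component of $\mathcal C$, so it belongs to the scanned family. By Lemma 1, it is covered by the component of some selected set $P\supseteq X\cup X'$.

A component that covers a union covers one of its two parts, say $X$. Since $X$ was selected, $P$ does not precede $X$ in the scan. Hence $|P|\le|X|$, which gives $X=P\supseteq X'$. So the selected sets with a given label form a chain, and there are at most $m$ of them. ∎

*Proof of Theorem 3.* Take the sample of Lemma 5, and add for each loop in $\mathcal G$ a short word with that infinity set. On every $L$-sample $S$ containing these examples, Sprout reaches step 3 with $\mathcal T_L$, and

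$$\mathcal G\subseteq\mathcal H(\mathcal T_L,S)\subseteq\mathcal H^*.$$

By Lemma 6, it returns $\langle\mathcal T_L,\mathsf{Cons}_\Omega(\mathcal H^*)\rangle$. By Lemma 1, this condition classifies every loop as $\mathcal C$ does, so the automaton recognizes $L$. The time bound is Proposition 2. ∎

**Remark 7.** The sample is also polynomial in the size of any $\Omega$-automaton $\mathcal B$ for $L$, even one without an IRC. Trim $\mathcal B$ and map each of its states to the state of $\mathcal T_L$ with the same language. This map is onto, so $\mathcal B$ has at least $n$ states. It maps the loops of $\mathcal B$ onto those of $\mathcal T_L$ and preserves their classification. In Lemma 6 we can therefore label each selected loop by a state and a covering component of one of its preimages in $\mathcal B$. The rest of the count is unchanged.

We finally show that the Rabin procedure had to be corrected. The difficulty is that an additional positive example creates a new pair, and the sample need not contain the negative loops that would restrain this pair.

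**Proposition 8.** *Suppose that $\mathsf{Aut}$ creates the pair $(\Delta\setminus P,\ P\setminus U_1(P))$ for every positive set $P$, as in [4, Algorithm 2]. The language*

$$L_n=\bigl((\{a,b\}^n)^*c\bigr)^\omega$$

*has a Rabin automaton with an IRC, $n$ states and one pair, but each of its characteristic samples for this version of Sprout has at least $2^n-O(n^2)$ examples.*

*Proof.* Take the states $0,\dots,n-1$ with initial state $0$. The letters $a$ and $b$ add $1$ modulo $n$, and the only $c$-transition is a self-loop on $0$. The pair is $(\emptyset,\{(0,c)\})$. This automaton recognizes $L_n$. It has an IRC because $a^{n-i}c^\omega$ is accepted from state $i$ only. The words $x^\omega$ with $x\in\{a,b\}^n$ induce $2^n$ different rejected loops $N_x$.

Given a characteristic sample, add the $O(n^2)$ examples of Lemma 5, which does not depend on $\mathsf{Aut}$. If the result has fewer than $2^n$ examples, then some $N_x$ is not the infinity set of any of them. Add the positive example $(xc)^\omega$, whose loop is $P=N_x\cup\{(0,c)\}$.

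The only rejected loop inside $P$ is $N_x$, so $U_1(P)=\emptyset$ for this sample. The output thus contains the pair $(\Delta\setminus P,P)$ and accepts $x^\omega\notin L_n$, a contradiction. ∎

## 5 Conclusion

We have proved that Sprout learns the IRC languages of all four acceptance types with polynomial time and data, with a necessary correction in the Rabin case. The characteristic sample consists of one long word, witnesses for the rounds of the main loop, and witnesses for one run of the consistency algorithm.

The replay argument of Lemma 6 applies to any correct consistency algorithm that consults its input only through unions and ordered selections. For such an algorithm, a polynomial bound on the number of these operations on $\mathcal H^*$ already gives polynomial data.

## A Consistency on arbitrary samples

Some definitions of learning also require the output to agree with every input sample. We give a version of $\mathsf{Extend}$ that ensures this. It is never called on an $L$-sample that contains the sample of Lemma 5.

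Let $\ell=l_b+l_e^2$. At each state $p$, attach a tree of new states that reads the first $\ell$ letters of the exit strings of the positive examples escaping from $p$. As noted in the proof of Proposition 2, each leaf determines one exit string. Its remainder has the form $v^\omega$ with $|v|\le l_e$. Attach a cycle reading $v$ at that leaf. This construction takes polynomial time.

**Proposition 9.** *With this fallback, the output of Sprout accepts all positive examples and no negative example, for every sample.*

*Proof.* The TS in the main loop is always $\Omega$-consistent with $S$. This holds initially, and it is tested for transitions to existing states. A transition to a new state changes neither the infinity sets of the examples nor which examples are indistinguishable. If step 3 is reached, no positive example escapes, and Lemma 1 gives the claim.

After $\mathsf{Extend}$, again no positive example escapes. A negative example that escaped before still escapes, since otherwise it would have been indistinguishable from a positive one. The new cycles use only new states. For each of the four types, they can therefore be made accepting without changing the classification of the old loops. So a consistent condition exists, and $\mathsf{Aut}$ finds one by Lemma 1. ∎
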